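\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CE}{\mathbb{CE}_d^{\mathrm{emb}}}
\newcommand{\CEt}{\mathbb{CE}_2^{\mathrm{emb}}}
\newcommand{\CEh}{\mathbb{CE}_2^{\mathrm{HS}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\CFT}{\mathrm{CFT}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
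\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Bounded products for the conformal Laplacian: Critical exponent and Grunsky kernel}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
\textbf{\large Abstract}
\end{center}

The prefactorization algebra of the conformal Laplacian assigns to each configuration of conformally embedded disks in the unit $d$-disk a product on a dense subspace of a Fock space. We determine, for every $d\geq2$ and every configuration, whether this product is bounded. For $d\geq3$ it is bounded exactly when the closed input balls are disjoint and the group generated by the inversions in all boundary spheres has critical exponent at most $(d-2)/2$. Its norm is then given by a series over loxodromic elements of that group. For $d=2$ it is bounded exactly when the Grunsky kernel of the image extends to a square-integrable function on the bidisk that is orthogonal to the Bergman space. Square-integrability of the kernel alone does not suffice.

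\tableofcontents

\begin{center}
\textbf{\large Introduction}
\end{center}

Following Costello and Gwilliam \cite{CG}, Moriwaki \cite{Mo1} constructed a prefactorization algebra from the conformal Laplacian in each dimension $d\geq2$. Its value on the unit disk $\bD\subset\R^d$ is the symmetric algebra on the dual $H'(\bD)$ of the space of harmonic functions. Each element $\phi=(\phi_1,\dots,\phi_n)$ of the operad $\CE$ of conformal disk embeddings defines an $n$-ary product $\rho_\phi$ on this space. He showed that the space embeds densely in the Fock space $\cF$ of the free massless scalar field, after $H'(\bD)$ is replaced by a hyperplane if $d=2$. He then raised the question of whether the products extend to bounded operators
\[
\rho_\phi:\cF^{\hat\otimes n}\longrightarrow\cF .
\]
In this paper we decide this question for every $d$ and every $\phi$.

For $d\geq3$ and $n\geq2$, let $\Gamma_\phi$ be the group generated by the inversions in the $n+1$ spheres $\pa\bD,\pa\phi_1(\bD),\dots,\pa\phi_n(\bD)$, and let $\delta(\Gamma_\phi)$ be its critical exponent. We prove the following.
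\begin{enumerate}
\item
For $d\geq3$ and $n\geq2$, the product $\rho_\phi$ is bounded if and only if the closed balls $\overline{\phi_i(\bD)}$ are pairwise disjoint and
\begin{equation}\label{intro_delta}
\delta(\Gamma_\phi)\leq\frac{d-2}{2}.
\end{equation}
Condition \eqref{intro_delta} alone is equivalent to boundedness as an $n$-linear map. The product is compact if and only if it is bounded, \eqref{intro_delta} is strict, and no input ball touches $\pa\bD$ (Theorem~\ref{thm_main}).
\item
The norm of every bounded product in (1) is given by an explicit series over $\Gamma_\phi$ (Theorem~\ref{thm_main}).
\item
For $d=2$, put $U=\bigcup_i\phi_i(\bD)$. The product $\rho_\phi$ is bounded if and only if the Grunsky kernel $L_U$, a holomorphic function on $U\times U$, extends to a function in $L^2(\bD\times\bD)$ that is orthogonal to all square-integrable holomorphic functions (Theorem~\ref{thm_two}). No boundary regularity is assumed.
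\end{enumerate}

The closest earlier results are in \cite{Mo2,Mo3,HT}. For $d\geq3$, Moriwaki \cite{Mo2} proved that the products are bounded on the subspaces of bounded particle number exactly when the closed input balls are disjoint. For the whole Fock space he obtained one necessary inequality, and he showed that it fails for some configurations with $n$ large. For $d=2$, he proved in \cite{Mo3} that the suboperad $\CEh$ defined by $L_U\in L^2(U\times U)$ acts boundedly on the subspaces of bounded particle number. Henriques and Tener \cite{HT} constructed bounded products on the vacuum Hilbert space of any conformal net, for embeddings of disjoint closed disks that are smooth up to the boundary. Their theorem covers far more theories than ours, but it does not address $d\geq3$ or rough boundaries.

We do not treat the other problem posed in \cite{Mo1}, which asks for a homological construction of $\cF$.

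\medskip
\begin{center}
{0.1. \bf Reflection groups and the transfer operator}
\end{center}

For $d\geq3$, each product is encoded by one self-adjoint operator $M$ on $n+1$ copies of the one-particle space. The key observation is that $M$ is the transfer operator of $\Gamma_\phi$ with weight $(d-2)/2$, restricted to harmonic functions. Its norm is therefore the growth rate of a Poincar\'e series, and $\norm M\leq1$ turns out to be equivalent to \eqref{intro_delta}. The inequality of \cite{Mo2} is what $\norm M\leq1$ gives on a single vector (Remark~\ref{rem_test}). As consequences, all products of arity $n\leq d/2$ with disjoint closed input balls are bounded, whereas for $d=3$ a binary product of this kind can be unbounded (Corollary~\ref{cor_operad}). No other norm removes the obstruction (Proposition~\ref{prop_nonorm}).

The relation between transfer operators and critical exponents goes back to Bowen \cite{Bo}; see \cite{GLZ} for reflection groups. We give a direct argument that allows tangent spheres. The threshold $(d-2)/2$ is familiar from the work of Schoen--Yau \cite{SY} and Nayatani \cite{Na}, where it decides the sign of the scalar curvature of a Kleinian manifold. A similar threshold governs the stability of a scalar field on a hyperbolic handlebody \cite{DMMM}.

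\medskip
\begin{center}
{0.2. \bf Dimension two and the Weil--Petersson class}
\end{center}

For $d=2$, the condition $\norm M\leq1$ is an inequality of Grunsky--Nehari type and always holds, as noted in \cite{Mo2}. One might therefore expect $\CEh$ to be exactly the set of bounded products. This is true when $\overline U\subset\bD$ (Corollary~\ref{cor_inside}), but false in general. We exhibit a map onto a Weil--Petersson quasidisk whose unary product is unbounded (Proposition~\ref{prop_example}). The example was suggested by the sharp quantum energy inequality in \cite{FH}.

\medskip
\begin{center}
{0.3. \bf Gaussian operators}
\end{center}

The products are Gaussian operators in the sense of Neretin \cite{Ne1,Ne2}. He found the basic necessary conditions for their boundedness, as well as two sufficient conditions. One assumes $\norm M<1$, and the other assumes that the contraction $C$ is trace class. The latter would suffice for the boundedness in (1), once \eqref{intro_delta} has been translated into a condition on $M$. The method of computing norms from a Gaussian eigenvector is also taken from his work; see also \cite{Ol}. Neither sufficient condition covers (3), so we prove a condition that is both necessary and sufficient (Theorem~\ref{thm_gauss}). For the $n$-linear statement we use the Gaussian Brascamp--Lieb inequality in the form given by Chen, Dafnis and Paouris \cite{CDP}.

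\medskip

Section~\ref{sec_setting} recalls the products. Section~\ref{sec_gauss} treats Gaussian operators on abstract Fock spaces. Sections~\ref{sec_high} and~\ref{sec_two} deal with $d\geq3$ and $d=2$, respectively. The standard facts on Gaussian vectors that we use are stated in Appendix~\ref{sec_app}.

\section{Products and Fock spaces}\label{sec_setting}

In this section we fix notation and recall the formulas of \cite{Mo1}. Hilbert spaces are real and separable unless stated otherwise. We complexify when convenient, which does not change operator norms. The trace norm and the Hilbert--Schmidt norm are written $\norm{\cdot}_1$ and $\norm{\cdot}_2$.

\subsection{Wick products}

The Fock space $\cF(K)$ of a Hilbert space $K$ is the completion of $\Sym K$ for the inner product $\ip{v^p,w^q}=\delta_{pq}\,p!\,\ip{v,w}^p$. Thus $e^v=\sum_pv^p/p!$ satisfies $\ip{e^v,e^w}=e^{\ip{v,w}}$, and $\cF(K\oplus K')=\cF(K)\hat\otimes\cF(K')$.

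\begin{dfn}
Let $A:K\to H$ be a linear map and $C$ a symmetric bilinear form on $K$. Set
\[
R(A,C)=\Sym(A)\circ\exp(\pa_C):\Sym K\to\Sym H,
\]
where $\pa_C(v_1\cdots v_p)=\sum_{i<j}C(v_i,v_j)\prod_{k\neq i,j}v_k$.
\end{dfn}

Equivalently, as formal power series in $\zeta$,
\begin{equation}\label{eq_coherent}
R(A,C)\,e^{\zeta v}=e^{\zeta^2C(v,v)/2}\,e^{\zeta Av}.
\end{equation}
We identify a bounded form $C$ with the corresponding self-adjoint operator. If $A$ and $C$ are bounded, then $R(A,C)(v_1\cdots v_p)$ is continuous in the $v_i$. In that case the boundedness of $R(A,C)$ may be tested on the symmetric algebra of any dense subspace of $K$.

\subsection{The products of the conformal Laplacian}

An element of $\CE(n)$ is a tuple $\phi=(\phi_1,\dots,\phi_n)$ of orientation-preserving conformal open embeddings $\bD\to\bD$ with disjoint images. The $\phi_i$ are M\"obius transformations if $d\geq3$, and univalent functions if $d=2$. We write $\Om_g$ for the conformal factor of a conformal map $g$, and $\delta_a\in H'(\bD)$ for evaluation at $a$. A superscript $i$ indicates the $i$-th summand of a direct sum. By $\rho_\phi$ we mean the normalized product of \cite[Section~3.3]{Mo1}.

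Let $d\geq3$ and $\al=(d-2)/2$. By \cite[Theorems 2.10 and 3.18]{Mo1}, we have $\rho_\phi=R(A,C)$ on $\Sym(H'(\bD)^{\oplus n})$, where
\begin{equation}\label{eq_AC}
A\delta_a^i=\Om_{\phi_i}(a)^\al\,\delta_{\phi_i(a)},\qquad
C(\delta_a^i,\delta_b^j)=\frac{\Om_{\phi_i}(a)^\al\,\Om_{\phi_j}(b)^\al}{|\phi_i(a)-\phi_j(b)|^{2\al}}\quad(i\neq j),
\end{equation}
and $C(\delta_a^i,\delta_b^i)=0$. Every element of $H'(\bD)$ is an integral of the $\delta_a$ against a test function \cite[Theorem~3.1]{Mo1}, and $A$ and $C$ are obtained by integrating \eqref{eq_AC}.

Let $\Harm_{d,m}$ be the space of homogeneous harmonic polynomials of degree $m$. The one-particle space $H_\CFT$ consists of the harmonic functions $u=\sum_mu_m$, $u_m\in\Harm_{d,m}$, for which
\[
\norm u^2=\sum_m\frac{m+\al}{\al}\norm{u_m}_{L^2(S^{d-1})}^2<\infty,
\]
where the sphere has total mass one. We embed $H'(\bD)$ in $H_\CFT$ by the Riesz representation theorem. The Gegenbauer expansion then gives
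\begin{equation}\label{eq_kernel}
\ip{\delta_a,\delta_b}=(1-2\ip{a,b}+|a|^2|b|^2)^{-\al}.
\end{equation}
We put $\cF=\cF(H_\CFT)$.

\begin{rem}
In \cite[Theorem 3.17]{Mo1} the embedding is written through the pairing of $L^2(S^{d-1})$, which differs from ours by the factor $\al/(m+\al)$ in degree $m$. The image is the same. The normalization \eqref{eq_kernel} is the one used in \cite{Mo2}, and it makes the automorphisms of $\bD$ act unitarily.
\end{rem}

For $d=2$, one restricts to the functionals that vanish on constants. Their complexification is completed to a Hilbert space in which $\ip{\pa_z\delta_a,\pa_z\delta_b}=(1-a\bar b)^{-2}$, the conjugate formula holds for $\pa_{\bar z}\delta_a$, and the two families are orthogonal. Again $\cF$ denotes the associated Fock space. By \cite[Theorems 2.14 and 3.19]{Mo1}, we have $\rho_\phi=R(A,C)$ with
\begin{equation}\label{eq_AC2}
\begin{gathered}
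A\,\pa_z\delta_a^i=\phi_i'(a)\,\pa_z\delta_{\phi_i(a)},\\
C(\pa_z\delta^i_a,\pa_z\delta^j_b)=\frac{\phi_i'(a)\phi_j'(b)}{(\phi_i(a)-\phi_j(b))^2}-\frac{\delta_{ij}}{(a-b)^2}.
\end{gathered}
\end{equation}
The conjugate formulas hold for $\pa_{\bar z}\delta_a$, and mixed contractions vanish.

\section{Boundedness of Gaussian operators}\label{sec_gauss}

Throughout this section $A:K\to H$ is bounded, $C$ is a bounded self-adjoint operator on $K$, and $R=R(A,C)$. In Section~\ref{sec_criterion} we characterize the boundedness of $R$. In Section~\ref{sec_norm} we compute its norm and treat the multilinear problem.

\subsection{A necessary and sufficient condition}\label{sec_criterion}

Set
\[
D=A^*A,\qquad M=\begin{pmatrix}0&A\\A^*&C\end{pmatrix},\qquad
N=\sum_{p\geq0}\norm{D^{p/2}CD^{p/2}}_2^2\in[0,\infty],
\]
where $M$ acts on $H\oplus K$. Taking Schur complements, we see that
\begin{equation}\label{eq_schur}
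\norm M\leq1\iff D\leq1-C\ \text{ and }\ D\leq1+C.
\end{equation}
In terms of the Gaussian vectors $g_X$ of Appendix~\ref{sec_app}, formula \eqref{eq_coherent} says that
\begin{equation}\label{eq_gM}
\ip{F,RF'}=\ip{F\otimes F',g_M}\qquad(F\in\Sym H,\ F'\in\Sym K).
\end{equation}
Suppose that $D\leq1$. For a symmetric trace class operator $Y$, put
\[
[Y]^2=\norm Y_2^2-\Tr(YDYD).
\]
Then $N$ is the least constant for which
\begin{equation}\label{eq_dual}
(\Tr CY)^2\leq N\,[Y]^2\quad\text{for all such }Y,
\end{equation}
and $N=\infty$ if there is no such constant. This is clear if $C$ is not Hilbert--Schmidt. Otherwise it is the spectral theorem for the positive contraction $Y\mapsto DYD$ on the symmetric Hilbert--Schmidt operators.

\begin{thm}\label{thm_gauss}
The operator $R$ is bounded if and only if $\norm M\leq1$, $\norm C<1$ and $N<\infty$. In that case
\begin{equation}\label{eq_twosided}
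\frac N4\leq\log\norm R^2\leq\frac{2N}{(1-\norm C)^2}.
\end{equation}
\end{thm}

We first prove two lemmas in finite dimensions. The first is essentially due to Neretin \cite{Ne1}.

\begin{lem}\label{lem_fixed}
Let $H$ and $K$ be finite-dimensional and let $\norm M<1$. There is a symmetric $X$ with $\norm X<1$ such that
\begin{equation}\label{eq_riccati}
X=C+DX(1-CX)^{-1}D,\qquad\norm R^2=\det(1-CX)^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq_gM}, $R$ is Hilbert--Schmidt. We have $R^*e^w=g_Ce^{A^*w}$ and $R^*g_X=g_{C+A^*XA}$. Together with Proposition~\ref{prop_app}(2), this gives
\[
R^*Rg_X=\det(1-CX)^{-1/2}g_{\Theta(X)},\qquad\Theta(X)=C+DX(1-CX)^{-1}D.
\]
The matrix $\Sigma=\left(\begin{smallmatrix}C&D\\D&C\end{smallmatrix}\right)$ has norm $r=\max\norm{C\pm D}$, and $r<1$ because $0\leq D<1\pm C$. Let $\norm X\leq1$, $u\in K$ and $y=(1-CX)^{-1}Du$. Then $\Sigma(u,Xy)=(\Theta(X)u,y)$, so
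\[
\norm{\Theta(X)u}^2+\norm y^2\leq r^2(\norm u^2+\norm y^2).
\]
Hence $\norm{\Theta(X)}\leq r$, and Brouwer's theorem gives a symmetric fixed point $X$ of $\Theta$.

In the model of Proposition~\ref{prop_app}(3), the integral kernel $g_M$ of $R$ is positive. The compact operator $R^*R$ therefore has a nonnegative eigenfunction with eigenvalue $\norm R^2$. The eigenfunction $g_X$ is strictly positive, so the two are not orthogonal and have the same eigenvalue.
\end{proof}

\begin{lem}\label{lem_finite}
Under the assumptions of Lemma~\ref{lem_fixed}, the estimate \eqref{eq_twosided} holds.
\end{lem}

\begin{proof}
For the upper bound, put $\kappa=\norm C$ and $E=(1-D)^{1/2}$. The eigenvalues $d_j$ of $D$ satisfy $1-d_j\leq1-d_jd_k\leq(1-d_j)+(1-d_k)$. Hence
\[
\norm{EY}_2^2\leq[Y]^2\leq2\norm{EY}_2^2
\]
for symmetric $Y$. Let $X$ be as in \eqref{eq_riccati}, and put $x=\norm{EX}_2$. Suppose that $Y=XZ_1=Z_2X$ with $\norm{Z_1},\norm{Z_2}\leq b$. Applying \eqref{eq_dual} to $(Y+Y^*)/2$, we get
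\begin{equation}\label{eq_XZ}
|\Tr CY|\leq\sqrt{2N}\,b\,x .
\end{equation}
Expand the first equation of \eqref{eq_riccati} in powers of $CX$ and use \eqref{eq_XZ}:
\begin{align*}
x^2\leq\Tr\bigl(X(X-DXD)\bigr)&=\Tr CX+\sum_{k\geq1}\Tr\bigl(C\cdot X(CX)^{k-1}DXDX\bigr)\\
&\leq\frac{2\sqrt{2N}\,x}{1-\kappa}.
\end{align*}
The second equation of \eqref{eq_riccati} and \eqref{eq_XZ} now give
\[
\log\norm R^2=\sum_{k\geq1}\frac1{2k}\Tr\bigl(C\cdot X(CX)^{k-1}\bigr)\leq\frac{\sqrt{2N}\,x}{2(1-\kappa)}\leq\frac{2N}{(1-\kappa)^2}.
\]

For the lower bound we may assume $H=K$ and $A=D^{1/2}$, since $\norm R$ depends only on $D$ and $C$. Put $W=\sum_{p\geq0}D^pCD^p$. Then $W-DWD=C$ and $\Tr CW=N$. From $\pm C\leq1-D$ we get
\begin{equation}\label{eq_W}
\pm W\leq\sum_pD^{2p}(1-D)\leq1 .
\end{equation}
The function $\Psi(X)=\log\norm{g_X}^2=-\frac12\Tr\log(1-X^2)$ is convex on the symmetric matrices of norm less than one, and its gradient is $X(1-X^2)^{-1}$. Put $Y=W/2$. Then $R^*g_{AYA}=g_{Y+C/2}$. Also $\Psi(AYA)\leq\Psi(Y)$, because $A$ is a contraction. Hence
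\[
\log\norm R^2\geq\Psi(Y+C/2)-\Psi(Y)\geq\frac12\sum_{k\geq0}\Tr CY^{2k+1}.
\]
The term with $k=0$ contributes $N/4$. The others are nonnegative, since
\[
\Tr CW^{2k+1}=\Tr W^{2k+2}-\Tr DWDW^{2k+1}\geq0
\]
by H\"older's inequality for Schatten norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gauss}]
Suppose that $R$ is bounded. Then \eqref{eq_coherent} holds in $\cF(H)$ for all $\zeta\in\C$, and
\begin{equation}\label{eq_ratio}
\frac{\norm{Re^{\zeta v}}^2}{\norm{e^{\zeta v}}^2}=\exp\Bigl(\mathrm{Re}(\zeta^2)\ip{v,Cv}-|\zeta|^2\ip{v,(1-D)v}\Bigr).
\end{equation}
Letting $\zeta\to\infty$ along the real and imaginary axes gives $\norm M\leq1$, by \eqref{eq_schur}. Moreover $R^*1=g_C$ lies in $\cF(K)$, so $C$ is Hilbert--Schmidt and $\norm C<1$.

It remains to prove \eqref{eq_twosided}, with infinite values allowed, when $\norm M\leq1$ and $\norm C<1$. Choose increasing finite-dimensional subspaces $K_m\subset K$ and $H_m\subset H$ with dense unions and $AK_m\subset H_m$. Let $P_m$ be the projection onto $H_m\oplus K_m$. For $0<t<1$, let $R_{m,t}$ and $N_{m,t}$ be associated with $tP_mMP_m$ on $H_m\oplus K_m$. The operator $R_{m,t}$ is the restriction of $R$ to $\Sym K_m$, composed on both sides with $\Sym(\sqrt t)$. Therefore $\norm{R_{m,t}}$ increases to $\norm R$ as $m\to\infty$ and $t\uparrow1$. By \eqref{eq_dual},
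\[
N_{m,t}=\sup_Y\frac{t^2(\Tr CY)^2}{\norm Y_2^2-t^4\Tr(YDYD)},
\]
where $Y$ runs over the nonzero symmetric operators on $K_m$. This increases to $N$. The claim now follows from Lemma~\ref{lem_finite}.
\end{proof}

\begin{rem}\label{rem_trace}
If $\norm M\leq1$, then \eqref{eq_W} holds for the partial sums of $W$, and so $N\leq\norm C_1$.
\end{rem}

\subsection{The exact norm and multilinear bounds}\label{sec_norm}

Let $\Pi_0$ and $\Pi_1$ be the projections onto $H$ and $K$. Call a sequence \emph{balanced} if the entry $0$ occurs equally often in even and in odd positions. Define
\[
b_k(M)=\sum_{\ep\in\{0,1\}^{2k}\text{ balanced}}\Tr\bigl(\Pi_{\ep_1}M\Pi_{\ep_2}M\cdots\Pi_{\ep_{2k}}M\Pi_{\ep_1}\bigr).
\]
The product vanishes if two cyclically consecutive entries are $0$. Otherwise it contains the block $C$ an even number of times. This number is positive, because an alternating sequence is not balanced. Thus $b_k(M)$ is defined whenever $C$ is Hilbert--Schmidt.

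\begin{prop}\label{prop_norm}
If $R$ is bounded, then
\[
\log\norm R^2=\lim_{t\uparrow1}\sum_{k\geq1}\frac{t^{2k}}{2k}\,b_k(M).
\]
\end{prop}

\begin{proof}
First let the dimensions be finite and $\norm M<1$. With $J_\theta=e^{i\theta}\Pi_0+\Pi_1$, we have
\begin{equation}\label{eq_bk}
b_k(M)=\frac1{2\pi}\int_0^{2\pi}\Tr(J_\theta MJ_{-\theta}M)^k\,d\theta .
\end{equation}
Let $M_l$ be the direct sum of $l$ copies of $M$. Let $\tau$ permute the copies of $H$ cyclically and fix the copies of $K$. By \eqref{eq_gM}, we have $\Tr(RR^*)^l=\ip{g_{\tau M_l\tau^{-1}},g_{M_l}}$. Diagonalizing the cyclic shift and using Proposition~\ref{prop_app}(1), we obtain
\[
\log\Tr(RR^*)^l=\sum_{k\geq1}\frac1{2k}\sum_{j=1}^l\Tr(J_{2\pi j/l}MJ_{-2\pi j/l}M)^k .
\]
Dividing by $l$ and letting $l\to\infty$ gives $\log\norm R^2=\sum_kb_k(M)/2k$.

In finite dimensions and for $\norm M\leq1$, replace $C$ by $sC$ with $0\leq s\leq1$. The resulting matrix is still a contraction. As a function of $s$, the number $b_k$ vanishes to second order at $s=0$. By \eqref{eq_bk}, its second derivative is at most $(2k)^2\norm C_2^2$ in absolute value. Hence $|b_k(M)|\leq2k^2\norm C_2^2$.

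In general, apply the first paragraph to $R_{m,t}$. The compressions of $C$ converge in Hilbert--Schmidt norm, and those of $A$ and $A^*$ converge strongly, so $b_k(P_mMP_m)\to b_k(M)$. The bound just proved lets us take $m\to\infty$ by dominated convergence. Finally let $t\uparrow1$.
\end{proof}

\begin{prop}\label{prop_multi}
Suppose that $K=K_1\oplus\dots\oplus K_n$, that the diagonal blocks of $C$ vanish, and that $1+M\geq0$. Then $R$ is bounded as an $n$-linear map $\cF(K_1)\times\dots\times\cF(K_n)\to\cF(H)$ if and only if $\norm M\leq1$. Its $n$-linear norm is then $1$.
\end{prop}

\begin{proof}
For $v=(v_0,\dots,v_n)\in H\oplus K$ we have
\begin{equation}\label{eq_multi}
\ip{e^{v_0},R(e^{v_1},\dots,e^{v_n})}=e^{\ip{v,Mv}/2},\qquad\prod_i\norm{e^{v_i}}=e^{\norm v^2/2}.
\end{equation}
Scaling $v$ shows that boundedness implies $M\leq1$, and hence $\norm M\leq1$.

Conversely, let $\norm M\leq1$. To estimate $R$ on given polynomials, we may compress $M$ to finite-dimensional subspaces of $H,K_1,\dots,K_n$. Let $(\xi_0,\dots,\xi_n)$ be a centered Gaussian vector with covariance $1+M$, so that each $\xi_i$ is standard. By \eqref{eq_multi} and Proposition~\ref{prop_app}(3),
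\[
\ip{F_0,R(F_1,\dots,F_n)}=\mathbb E\prod_{i=0}^nF_i(\xi_i).
\]
Since $1+M\leq2$, Theorem~\ref{thm_CDP} bounds this by $\prod_i\norm{F_i}$. Equality holds when all $F_i=1$.
\end{proof}

\section{Products in dimension at least three}\label{sec_high}

In this section $d\geq3$ and $\phi\in\CE(n)$, with $n\geq2$ unless stated otherwise. Set
\[
B_0=S^d\setminus\overline\bD,\qquad B_i=\phi_i(\bD)\quad(1\leq i\leq n).
\]
These are disjoint open round balls in $S^d=\R^d\cup\{\infty\}$, and any two of their closures have at most one common point. In Section~\ref{sec_transfer} we identify $M$ with a transfer operator. In Section~\ref{sec_exponent} we compute its norm, and in Section~\ref{sec_main} we prove the main theorem.

\subsection{The transfer operator}\label{sec_transfer}

We regard $S^d$ as the set of rays in the forward light cone of $\R^{d+1,1}$, on which M\"obius transformations act linearly. A point $x\in\R^d$ has a standard lift $\hat x$ satisfying $-2\hat x\cdot\hat y=|x-y|^2$ and $g\hat x=\Om_g(x)^{-1}\widehat{g(x)}$. Put
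\[
G(X,Y)=(-2X\cdot Y)^{-\al}.
\]
A ball $B$ is the set of rays with $X\cdot e>0$ for a unit spacelike vector $e$. The inversion $s_B$ in $\pa B$ is the reflection in $e^\perp$. We write $X\in B$ if the ray of $X$ lies in $B$.

Let $H_B$ be the Hilbert space generated by vectors $[X]_B$, $X\in B$, with
\[
\ip{[X]_B,[Y]_B}=G(X,s_BY).
\]
For $B=\bD$ this kernel is \eqref{eq_kernel}, so $H_\bD=H_\CFT$ and $[\hat a]_\bD=\delta_a$. Every M\"obius transformation $g$ induces a unitary map $H_B\to H_{gB}$, $[X]_B\mapsto[gX]_{gB}$. We write $H_i$, $[X]_i$, $s_i$ and $e_i$ for the objects attached to $B_i$. We identify $H_\CFT$ with $H_0$ through $s_0$, and with $H_i$ through $\phi_i$.

\begin{lem}\label{lem_M}
The formula
\begin{equation}\label{eq_transfer}
M[Y]_j=\sum_{i\neq j}[s_iY]_i
\end{equation}
defines a bounded self-adjoint operator on $H_0\oplus\dots\oplus H_n$, and $1+M\geq0$. It is the operator $M$ of Section~\ref{sec_gauss} for the maps \eqref{eq_AC}, with $H=H_0$ and $K=H_1\oplus\dots\oplus H_n$.
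\end{lem}

\begin{proof}
Formula \eqref{eq_transfer} means that $\ip{[X]_i,M[Y]_j}$ equals $G(X,Y)$ for $i\neq j$ and vanishes for $i=j$. The last assertion is therefore a restatement of \eqref{eq_AC}.

The closed balls do not cover $S^d$, so after a M\"obius transformation all $B_i$ are bounded in $\R^d$. Let $\omega_x^i$ be the harmonic measure of $B_i$ at $x\in B_i$. Its Newtonian potential at $z\notin B_i$ is $G(\hat x,\hat z)$. For $j\neq i$ this function is harmonic near $\overline{B_j}$. On $\pa B_i$ it agrees with $G(s_i\hat x,\hat z)$, which is harmonic near $\overline{B_i}$. Hence
\[
\iint\frac{d\omega_x^i(z)\,d\omega_y^j(z')}{|z-z'|^{2\al}}=
\begin{cases}G(\hat x,\hat y),&i\neq j,\\ G(\hat x,s_i\hat y),&i=j.\end{cases}
\]
The Newtonian energy is positive definite. Thus $[\hat x]_i\mapsto\omega_x^i$ extends to an isometry $\iota_i$ from $H_i$ into the associated Hilbert space, and $1+M=(\iota_i^*\iota_j)_{i,j}$.
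\end{proof}

Write $M_{ij}:H_j\to H_i$ for the blocks of $M$. Let $W_k$ be the set of sequences $w=(i_1,\dots,i_{2k})$ in $\{0,\dots,n\}$ whose cyclically consecutive entries are distinct. Set
\[
\ga_w=s_{i_1}\cdots s_{i_{2k}},\qquad M_w=M_{i_1i_2}M_{i_2i_3}\cdots M_{i_{2k}i_1}.
\]
If a M\"obius transformation $\ga$ is conjugate to $x\mapsto qOx$ with $0<q<1$ and $O\in\mathrm{SO}(d)$, put
\[
\chi(\ga)=\frac{q^\al(1-q^2)}{\det(1-qO)}>0 .
\]

\begin{lem}\label{lem_blocks}
\begin{enumerate}
\item Let $i\neq j$. The block $M_{ij}$ is trace class if $\overline{B_i}\cap\overline{B_j}=\emptyset$, and it is not compact otherwise.
\item If two cyclically consecutive entries of $w\in W_k$ label balls with disjoint closures, then $\ga_w$ is loxodromic and $\Tr M_w=\chi(\ga_w)$.
\item If $\overline{B_1},\dots,\overline{B_n}$ are pairwise disjoint, then $A$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
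(1) If the closures are disjoint, we may make the two spheres concentric. Up to unitary maps, $M_{ij}$ is then the operator $Z_r:\delta_a\mapsto r^\al\delta_{ra}$ for some $r<1$. It acts by $r^{\al+m}$ on $\Harm_{d,m}$, so it is trace class. If the balls are tangent, we may assume that they are parallel half-spaces. Let $T_b$ be the translation by a vector $b$ parallel to their boundaries. As $b\to\infty$, the vectors $[T_bY]_j$ have constant norm and tend weakly to zero. The norm of $M_{ij}[T_bY]_j$ is constant and nonzero, so $M_{ij}$ is not compact.

(2) Put $B=B_{i_1}$. By \eqref{eq_transfer}, $M_w[Y]_B=[\ga_wY]_B$. For $i\neq j$ the inversion $s_i$ maps $B_j$ into $B_i$ and $\overline{B_j}$ into $\overline{B_i}$. It maps $\overline{B_j}$ into $B_i$ if the closures are disjoint. Hence $\ga_w(\overline B)\subset B$. So $\ga_w$ is loxodromic, with its attracting fixed point in $B$ and its repelling fixed point outside $\overline B$.

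After conjugation, $\ga_w(x)=qOx$ and $B$ is a Euclidean ball containing $0$. The map $v\mapsto\ip{v,[\hat x]_B}$ realizes $H_B$ as a space of harmonic functions on $B$ in which the harmonic polynomials are dense. In this realization $M_w^*u(x)=q^\al u(qOx)$. This operator is trace class by (1), and it preserves each $\Harm_{d,m}$. Therefore
\[
\Tr M_w=\sum_{m\geq0}q^{\al+m}\Tr(O|_{\Harm_{d,m}})=\chi(\ga_w).
\]

(3) Let $v=(v_1,\dots,v_n)\in K$. The function $u_j(x)=\ip{v_j,[s_j\hat x]_j}$ is harmonic on $\R^d\setminus\overline{B_j}$ and tends to zero at infinity. If $Av=0$, then $\sum_ju_j=0$ for $|x|>1$, and hence on the connected set $\R^d\setminus\bigcup_{j\geq1}\overline{B_j}$. Each $u_j$ therefore extends harmonically across $\overline{B_j}$. By Liouville's theorem $u_j=0$, and so $v_j=0$.
\end{proof}

\subsection{The norm of the transfer operator}\label{sec_exponent}

Let $\bH^{d+1}\subset\R^{d+1,1}$ be hyperbolic space. The half-spaces $\widehat B_i=\{p\in\bH^{d+1}\mid p\cdot e_i>0\}$ have disjoint closures in $\bH^{d+1}$. Fix a point $o$ outside these closures. A nonempty reduced word $s_{i_1}\cdots s_{i_k}$ maps $o$ into $\widehat B_{i_1}$. The group $\Gamma=\Gamma_\phi$ generated by $s_0,\dots,s_n$ is discrete, and it is the free product of the groups $\{1,s_i\}$. Write $|\ga|$ for the word length and $\ell(\ga)$ for the distance from $o$ to $\ga o$. Set
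\[
\delta(\Gamma)=\inf\Bigl\{s>0\Bigm|\sum_{\ga\in\Gamma}e^{-s\ell(\ga)}<\infty\Bigr\},\qquad
a_k=\sum_{|\ga|=k}e^{-\al\ell(\ga)} .
\]
The critical exponent $\delta(\Gamma)$ does not depend on the base point. It equals the Hausdorff dimension of the limit set \cite{Su}, although we do not use this.

\begin{prop}\label{prop_growth}
We have $\norm M=\limsup_ka_k^{1/k}$.
\end{prop}

\begin{proof}
Fix $X\in B_i$ and $Y\in B_j$. Iterating \eqref{eq_transfer} gives, for $k\geq1$,
\begin{equation}\label{eq_power}
\ip{[X]_i,M^{k+1}[Y]_j}=\sum_{|\ga|=k,\ |s_i\ga s_j|=k+2}G(X,\ga Y).
\end{equation}
We claim that each term is comparable to $e^{-\al\ell(\ga)}$, with constants independent of $\ga$. Choose coordinates with $o=(0,1)$, and scale so that $X=(x,1)$ and $Y=(y,1)$ with $x,y$ unit vectors in $\R^{d+1}$. Write $\ga^{-1}o=\cosh\ell(\ga)\,(u,1)$, and let $(y',1)$ lie on the ray of $\ga Y$. Then
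\[
-X\cdot\ga Y=\cosh\ell(\ga)\,(1-\ip{y,u})\,(1-\ip{x,y'}).
\]
Since $s_i\ga s_j$ is reduced, $y'$ lies outside $B_i$, and $u$ lies in the compact set $\{|u|\leq1,\ (u,1)\cdot e_j\leq0\}$, which does not contain $y$. The last two factors therefore lie between a positive constant and $2$. This proves the claim.

Let $\lambda=\limsup a_k^{1/k}$. Every $\ga\neq1$ occurs in \eqref{eq_power} for some pair $(i,j)$. Choosing one vector in each ball and summing over $(i,j)$ gives $a_k=O(\norm M^{k+1})$, so $\lambda\leq\norm M$. Conversely, \eqref{eq_power} gives $\ip{[Y]_j,M^{2k}[Y]_j}=O(a_{2k-1})$. The spectral measure of $[Y]_j$ is thus supported in $[-\lambda,\lambda]$. These vectors span a dense subspace, so $\norm M\leq\lambda$.
\end{proof}

\begin{prop}\label{prop_exponent}
We have $\norm M\leq1$ if and only if $\delta(\Gamma)\leq\al$. If $\overline{B_0},\dots,\overline{B_n}$ are pairwise disjoint, then $\norm M<1$ if and only if $\delta(\Gamma)<\al$.
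\end{prop}

\begin{proof}
Put $c=\max_i\ell(s_i)$. Since $\ell$ is subadditive, $\ell(\ga)\leq c|\ga|$. If $\delta(\Gamma)\leq\al$, then
\[
a_k\leq e^{\ep ck}\sum_{\ga\in\Gamma}e^{-(\al+\ep)\ell(\ga)}=O(e^{\ep ck})
\]
for every $\ep>0$. Hence $\norm M\leq1$ by Proposition~\ref{prop_growth}.

Conversely, let $\norm M\leq1$. For $L>0$, consider the finite set $T=\{\ga\mid\ell(\ga)\leq L\}$. If $|\ga s_j|>|\ga|$, then $\ga^{-1}o$ and $o$ lie on the same side of the wall of $s_j$, so $\ell(\ga s_j)>\ell(\ga)$. Thus $T$ is closed under taking prefixes, and it is a subtree of the Cayley tree, which has valence $n+1$. The set $\pa T$ of its neighbors has $(n-1)|T|+2\geq|T|$ elements. They satisfy $\ell\leq L+c$, and none is a prefix of another.

Fix $i$ and $j$, and choose an index $m\notin\{i,j\}$. Let $S$ be the set of words $s_m\ga$ such that $\ga\in\pa T$ begins with $s_i$ and ends with $s_j$. Concatenations of elements of $S$ are reduced, and different sequences of elements give different words. By subadditivity of $\ell$, for $0<t<1$,
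\[
\sum_{p\geq0}\Bigl(\sum_{\ga\in S}t^{|\ga|}e^{-\al\ell(\ga)}\Bigr)^p\leq\sum_{k\geq0}a_kt^k<\infty .
\]
The inner sum is therefore less than $1$. Letting $t\uparrow1$ gives $|S|\leq e^{\al(L+2c)}$. Summing over $i$ and $j$ gives $|T|\leq(n+1)^2e^{\al(L+2c)}$ for all $L$, and hence $\delta(\Gamma)\leq\al$.

Now suppose that all closed balls are disjoint. The walls are then at mutual distance at least some $c'>0$. The segment from $o$ to $\ga o$ crosses $|\ga|$ translates of walls in succession, so $c'(|\ga|-1)\leq\ell(\ga)\leq c|\ga|$. It follows that $a_k$ decays exponentially if and only if $\sum_\ga e^{-(\al-\ep)\ell(\ga)}<\infty$ for some $\ep>0$.
\end{proof}

\subsection{The bounded products}\label{sec_main}

Let $W_k^0\subset W_k$ be the set of balanced sequences.

\begin{thm}\label{thm_main}
Let $d\geq3$, $n\geq2$ and $\phi\in\CE(n)$.
\begin{enumerate}
\item
The product $\rho_\phi$ extends to a bounded $n$-linear map $\cF^n\to\cF$ if and only if $\delta(\Gamma_\phi)\leq\frac{d-2}2$. Its $n$-linear norm is then $1$.
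\item
It extends to a bounded operator $\cF^{\hat\otimes n}\to\cF$ if and only if $\delta(\Gamma_\phi)\leq\frac{d-2}2$ and $\overline{B_1},\dots,\overline{B_n}$ are pairwise disjoint. In that case
\[
\log\norm{\rho_\phi}^2=\sum_{k\geq1}\frac1{2k}\sum_{w\in W_k^0}\chi(\ga_w).
\]
\item
It extends to a compact operator if and only if $\delta(\Gamma_\phi)<\frac{d-2}2$ and $\overline{B_0},\dots,\overline{B_n}$ are pairwise disjoint. In that case it is Hilbert--Schmidt, and
\[
\log\norm{\rho_\phi}_2^2=\sum_{k\geq1}\frac1{2k}\sum_{w\in W_k}\chi(\ga_w).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Combine Lemma~\ref{lem_M} with Propositions~\ref{prop_multi} and~\ref{prop_exponent}.

(2) Suppose that $\rho_\phi$ is bounded. By Theorem~\ref{thm_gauss}, $\norm M\leq1$ and $C$ is Hilbert--Schmidt. The two conditions follow from Proposition~\ref{prop_exponent} and Lemma~\ref{lem_blocks}(1).

Conversely, the two conditions imply that $\norm M\leq1$ and that $C$ is trace class. Then $N<\infty$ by Remark~\ref{rem_trace}. If $\norm C=1$, then $Cv=\pm v$ for some $v\neq0$, and \eqref{eq_schur} forces $Av=0$. This contradicts Lemma~\ref{lem_blocks}(3). So $\norm C<1$, and $\rho_\phi$ is bounded by Theorem~\ref{thm_gauss}.

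Every $w\in W_k^0$ has two cyclically consecutive nonzero entries. By Lemma~\ref{lem_blocks}(2), $b_k(M)=\sum_{w\in W_k^0}\chi(\ga_w)\geq0$. The formula for the norm follows from Proposition~\ref{prop_norm} and monotone convergence.

(3) Under the stated conditions, $M$ is trace class and $\norm M<1$. By \eqref{eq_gM} and Proposition~\ref{prop_app}(1), $\rho_\phi$ is Hilbert--Schmidt and
\[
\log\norm{\rho_\phi}_2^2=\sum_{k\geq1}\frac1{2k}\Tr M^{2k}.
\]
Lemma~\ref{lem_blocks}(2) evaluates these traces.

Conversely, let $\rho_\phi$ be compact. Its restriction to the one-particle space is $A$, and $C$ is compact by (2). Hence $M$ is compact, and all the closed balls are disjoint. Suppose that $\norm M=1$. Since $M$ has an eigenvalue $\pm1$, there is $v\neq0$ in $K$ with $(D\pm C)v=v$. The ratio \eqref{eq_ratio} then equals $1$ for all real $\zeta$ or for all imaginary $\zeta$. But $e^{\zeta v}/\norm{e^{\zeta v}}$ tends weakly to zero as $\zeta\to\infty$, which contradicts compactness. Thus $\norm M<1$, and $\delta(\Gamma_\phi)<\al$ by Proposition~\ref{prop_exponent}.
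\end{proof}

\begin{rem}\label{rem_test}
The necessary condition of \cite{Mo2} is the inequality $\ip{v,(D+C)v}\leq\norm v^2$ for the vector $v=(\delta_0,\dots,\delta_0)$, when $\phi_i(x)=r_ix+a_i$.
\end{rem}

\begin{cor}\label{cor_operad}
Let $d\geq3$. The configurations in Theorem~\ref{thm_main}(2), together with all those of arity $0$ and $1$, form the largest suboperad of $\CE$ that acts on $\cF$ by bounded operators. It contains every configuration of arity $n\leq d/2$ whose closed input balls are disjoint. For $d=3$, it omits a binary configuration whose closed balls are disjoint and contained in $\bD$.
\end{cor}

\begin{proof}
For $n=1$ we have $\rho_\phi=\Sym(A)$. Here $A$ is unitary if $\phi(\bD)=\bD$, and otherwise the proof of Lemma~\ref{lem_M} shows that $\norm A\leq1$. The first assertion follows, because compositions of bounded operators are bounded.

Let $n\geq2$. Since $e_i\cdot e_j\leq-1$ for $i\neq j$, the vector $e_0+e_1+e_2$ is timelike. The span of $e_0,\dots,e_n$ therefore cuts out a $\Gamma_\phi$-invariant hyperbolic subspace of dimension at most $n$. By volume growth, $\delta(\Gamma_\phi)\leq n-1$, and this is at most $\al$ when $n\leq d/2$.

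For $d=3$, fix a unit vector $a$ and put $\phi_\pm^r(x)=\frac r2(rx\pm a)$ for $0<r\leq1$. When $r=1$, the three spheres are mutually tangent, and the group acts on an invariant hyperbolic plane as the ideal triangle group. Its critical exponent is $1>\al$, so the corresponding operator $M$ has norm greater than $1$. For $r<1$ the operator is $Z_rMZ_r$, with $Z_r$ acting in each summand. Since $Z_r\to1$ strongly, this operator also has norm greater than $1$ when $r$ is close to $1$.
\end{proof}

Finally, we show that the whole operad cannot act boundedly for any other norm in which the vacuum expectation value is continuous. Recall that the vacuum expectation value is the projection $\mathrm{pr}_0$ onto $\Sym^0$.

\begin{prop}\label{prop_nonorm}
Let $d\geq3$. There is a configuration $\phi$ with disjoint closed input balls such that no seminorm on $\Sym H'(\bD)$ makes both $\mathrm{pr}_0$ and the multilinear map $\rho_\phi$ bounded.
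\end{prop}

\begin{proof}
For small $r$, the disk contains at least a constant times $r^{-d}$ disjoint closed balls of radius $r$. We can therefore choose $\phi_i(x)=rx+a_i$, $1\leq i\leq n$, with $n$ even and $nr^{2\al}>1$. Compose $\phi$ with itself to depth $k$. This gives a configuration $\psi$ of $m=n^k$ balls of radius $r^k$, built from fewer than $m$ copies of $\phi$. If a seminorm as in the statement existed, then
\[
V_k=\mathrm{pr}_0\,\rho_\psi(\delta_0,\dots,\delta_0)
\]
would be at most $L^m$ for some constant $L$. By \eqref{eq_AC}, $V_k$ is a sum of $(m-1)!!\geq(m/2e)^{m/2}$ terms, each at least $(r^k/2)^{\al m}$. Hence $V_k^{1/m}\geq2^{-\al}(2e)^{-1/2}(nr^{2\al})^{k/2}$, which tends to infinity.
\end{proof}

\section{Products in dimension two}\label{sec_two}

In this section $\phi\in\CEt(n)$ with $n\geq1$, and $U=\bigcup_i\phi_i(\bD)$. In Section~\ref{sec_grunsky} we translate Theorem~\ref{thm_gauss} into function theory. In Section~\ref{sec_example} we show that the resulting condition is strictly stronger than membership in $\CEh$.

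\subsection{The Grunsky kernel}\label{sec_grunsky}

All integrals use the area measure divided by $\pi$. We write $A^2(V)$ for the Bergman space of an open set $V$, and $k_a(z)=(1-\bar az)^{-2}$. Let $\psi:U\to\bD$ be equal to $\phi_i^{-1}$ on $\phi_i(\bD)$. The \emph{Grunsky kernel} of $U$ is
\[
L_U(z,w)=\frac1{(z-w)^2}-\frac{\psi'(z)\psi'(w)}{(\psi(z)-\psi(w))^2},
\]
where the second term is omitted if $z$ and $w$ lie in different components. It is holomorphic on $U\times U$ and depends only on $U$. Its pullback by $\phi_i\times\phi_j$ is the kernel in \eqref{eq_AC2}. Thus $\phi$ belongs to the operad $\CEh$ of \cite{Mo3} if and only if $L_U\in L^2(U\times U)$.

We identify the real vector $(c\,\pa_z\delta_a+\bar c\,\pa_{\bar z}\delta_a)/\sqrt2$ with $\bar c\,k_a$. The one-particle space $H$ then becomes $A^2(\bD)$, regarded as a real Hilbert space, and the $\phi_i$ identify $K=H^{\oplus n}$ with $A^2(U)$. By \eqref{eq_AC2}, $A$ is the adjoint of the restriction map $A^2(\bD)\to A^2(U)$, and
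\[
Cf(z)=\int_UL_U(z,w)\overline{f(w)} .
\]
Let $\cB g(z)=\mathrm{p.v.}\int_\C g(w)(z-w)^{-2}$, the negative of the Beurling transform. It is unitary on $L^2(\C)$, it is symmetric for the bilinear pairing, and $\cB\bar\pa u=-\pa u$ whenever $\nabla u\in L^2(\C)$. We extend functions by zero, and we use the classical identity of Bergman and Schiffer \cite{BS}:
\begin{equation}\label{eq_BS}
Cf=\cB\bar f\quad\text{on }U\qquad(f\in A^2(U)).
\end{equation}
In particular, $\cB\bar g=0$ on $\bD$ for $g\in A^2(\bD)$, because $L_\bD=0$.

\begin{lem}\label{lem_grunsky}
We always have $\norm M\leq1$. If $C$ is compact, then $\norm C<1$.
\end{lem}

\begin{proof}
Write $f\in A^2(U)$ as $Af+f_1$, where $f_1\in L^2(\bD)$ is orthogonal to $A^2(\bD)$. Since $\cB\overline{Af}=0$ on $\bD$ and $\cB$ is symmetric,
\[
|\ip{f,Cf}|\leq\Bigl|\int\bar f\,\cB\bar f\Bigr|=\Bigl|\int\bar f_1\,\cB\bar f_1\Bigr|\leq\norm{f_1}^2=\norm f^2-\norm{Af}^2 .
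\]
By \eqref{eq_schur}, this is the first assertion.

Suppose that $C$ is compact and $\norm C=1$. Since $C$ is antilinear, its spectrum is symmetric. So $V=\ker(1+C)$ is nonzero and finite-dimensional. By \eqref{eq_BS} and unitarity, $V$ consists of the $f\in A^2(U)$ with $\cB\bar f=-f$ on all of $\C$. Equivalently, $f=\pa u$ for a real function $u$ with $\nabla u\in L^2(\C)$ that is harmonic in $U$ and has $\nabla u=0$ almost everywhere outside $U$.

Take such a function $u$ that is not constant on some component, say $\phi_1(\bD)$. Let $g\in H^{1/2}(S^1)$ be the trace of $u\circ\phi_1$. Let $F:\R\to\R$ be smooth with bounded derivative. Subtract from $F(u)$ its Dirichlet projection onto $W_0^{1,2}(U)$, and call the result $u_F$. Then $u_F$ is harmonic in $U$, and its gradient vanishes almost everywhere outside $U$. Hence $\pa u_F\in V$. By conformal invariance of the Dirichlet integral, $u_F\circ\phi_1$ has trace $F(g)$.

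The functions $F(g)$ therefore span a finite-dimensional space, so $g$ has finite essential range. As $g$ is not constant, some $F(g)$ is a nonconstant indicator function. This is impossible, since $H^{1/2}(S^1)$ contains no such function.
\end{proof}

Define
\[
\cE(U)=\inf\bigl\{\norm\Lambda^2\bigm|\Lambda\in L^2(\bD^2),\ \Lambda\perp A^2(\bD^2),\ \Lambda|_{U\times U}=L_U\bigr\},
\]
with $\inf\emptyset=\infty$.

\begin{thm}\label{thm_two}
Let $\phi\in\CEt(n)$. The product $\rho_\phi$ extends to a bounded operator $\cF^{\hat\otimes n}\to\cF$ if and only if $\cE(U)<\infty$. In that case $\norm C<1$, the norm is given by Proposition~\ref{prop_norm}, and
\[
\frac{\cE(U)}2\leq\log\norm{\rho_\phi}^2\leq\frac{4\,\cE(U)}{(1-\norm C)^2}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm_gauss} and Lemma~\ref{lem_grunsky}, it suffices to show that $N=2\cE(U)$. Both sides are infinite unless $L=L_U$ is square-integrable, so assume that it is. Let $Q:A^2(\bD^2)\to A^2(U^2)$ be the restriction map, so that $D\otimes D=QQ^*$. The antilinear operator $D^{p/2}CD^{p/2}$ has kernel $(QQ^*)^{p/2}L$. The square of its real Hilbert--Schmidt norm is twice the squared $L^2$ norm of this kernel. Hence
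\begin{equation}\label{eq_NQ}
\frac N2=\sum_{p\geq0}\ip{L,(QQ^*)^pL}=\norm L^2+\sum_{p\geq0}\ip{Q^*L,(Q^*Q)^pQ^*L}.
\end{equation}
By the spectral theorem, the last sum is the least constant $\beta$ such that
\[
\Bigl|\int_{U^2}Y\overline L\Bigr|^2\leq\beta\bigl(\norm Y^2-\norm{QY}^2\bigr)=\beta\int_{\bD^2\setminus U^2}|Y|^2
\]
for all $Y\in A^2(\bD^2)$. By the Riesz representation theorem, $\beta$ is also the least value of $\norm{\Lambda_1}^2$ over the functions $\Lambda_1\in L^2(\bD^2\setminus U^2)$ such that $L+\Lambda_1\perp A^2(\bD^2)$. Thus $N/2=\cE(U)$.
\end{proof}

\begin{cor}\label{cor_inside}
If $\overline U\subset\bD$, then $\rho_\phi$ is bounded if and only if $\phi\in\CEh(n)$. In that case it is trace class.
\end{cor}

\begin{proof}
Choose $r<1$ with $\overline U\subset r\bD$. Then $\norm Q\leq r^2$, so \eqref{eq_NQ} is finite whenever $L_U\in L^2$. The same argument applies to $\phi/r$. The product $\rho_\phi$ is $\rho_{\phi/r}$ followed by the product for $z\mapsto rz$, and the latter has finite trace norm $\prod_{m\geq1}(1-r^m)^{-2}$.
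\end{proof}

\subsection{An unbounded product of Weil--Petersson class}\label{sec_example}

We write $S\phi$ for the Schwarzian derivative, and we use two known results. By Ahlfors and Weill \cite{AW}, a univalent function $\phi$ on $\bD$ with $\sup(1-|z|^2)^2|S\phi|<2$ has a quasiconformal extension. For a univalent function with a quasiconformal extension, the Grunsky kernel is square-integrable if and only if $\int_\bD(1-|z|^2)^2|S\phi|^2<\infty$ \cite[Chapter~2]{TT}.

\begin{prop}\label{prop_example}
There is $\phi\in\CEh(1)$ such that $\phi(\bD)$ is a quasidisk and $\rho_\phi$ is unbounded.
\end{prop}

\begin{proof}
The map $z(\zeta)=\tanh(\zeta/2)$ sends the strip $|\mathrm{Im}\,\zeta|<\pi/2$ onto $\bD$. For small $\ep>0$, define $\Phi$ on the strip by
\[
\Phi(0)=0,\qquad\Phi'=1-h,\qquad h(\zeta)=\frac{\ep}{\sqrt{\zeta^2+9}} .
\]
Then $0<\mathrm{Re}\,\Phi'<1$, and $\Phi$ is real on $\R$. So $\Phi$ is univalent and maps the strip into itself. Define $\phi$ by $\phi\circ z=z\circ\Phi$. The chain rule for the Schwarzian derivative gives
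\[
\sigma:=(S\phi\circ z)\,z'^2=S\Phi+\tfrac12(1-\Phi'^2)=h+O\bigl(\ep(1+|\zeta|)^{-2}\bigr).
\]
Thus $\sigma$ is square-integrable on the strip and uniformly of size $O(\ep)$. Since $1-|z|^2\leq2|z'|$, the two results above show that $\phi(\bD)$ is a quasidisk and $\phi\in\CEh(1)$ when $\ep$ is small.

Regard $K$ and $H$ as $A^2(\bD)$. For real $x$, put $v_x=z'(x)k_{z(x)}$. Then
\[
\ip{v_x,v_y}=\tfrac14\sech^2\tfrac{x-y}2,\qquad Av_x=\Phi'(x)\,v_{\Phi(x)},\qquad\ip{v_x,Cv_x}=\tfrac16\sigma(x).
\]
The last identity holds because the kernel in \eqref{eq_AC2} equals $S\phi/6$ on the diagonal. Set
\[
Y=\int_0^T\ip{v_x,\cdot\,}\,v_x\,dx,\qquad I=\int_0^Th(x)\,dx .
\]
Then $\Tr CY=I/6+O(1)$ as $T\to\infty$. Since $|\Phi(x)-\Phi(y)|\leq|x-y|$, we have $\ip{Av_x,Av_y}\geq\Phi'(x)\Phi'(y)\ip{v_x,v_y}$. Therefore
\begin{align*}
[Y]^2&=\int_0^T\!\!\int_0^T\bigl(\ip{v_x,v_y}^2-\ip{Av_x,Av_y}^2\bigr)\,dx\,dy\\
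&\leq\frac18\int_0^T\!\!\int_0^T\bigl(h(x)+h(y)\bigr)\sech^4\tfrac{x-y}2\,dx\,dy\leq I .
\end{align*}
By \eqref{eq_dual}, $N\geq(I/6+O(1))^2/I$. Since $I\to\infty$ as $T\to\infty$, we get $N=\infty$. So $\rho_\phi$ is unbounded by Theorem~\ref{thm_gauss}.
\end{proof}

\appendix
\section{Remarks on Gaussian vectors}\label{sec_app}

This appendix states the known facts used in Section~\ref{sec_gauss}. For a bounded self-adjoint operator $X$ on $K$, let $g_X$ be the element of the product of the homogeneous components of $\cF(K)$, or of their algebraic duals, that is determined degree by degree by
\[
\ip{g_X,e^v}=e^{\ip{v,Xv}/2}.
\]

\begin{prop}[{\cite{Ja,Ne2}}]\label{prop_app}
\begin{enumerate}
\item
We have $g_X\in\cF(K)$ if and only if $X$ is Hilbert--Schmidt and $\norm X<1$. For two such operators,
\[
\ip{g_X,g_Y}=\det(1-XY)^{-1/2}=\exp\sum_{k\geq1}\frac1{2k}\Tr(XY)^k .
\]
\item
If $\dim K<\infty$, $\norm X,\norm Y<1$ and $u\in K$, then
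\[
\ip{g_Xe^u,g_Y}=\det(1-XY)^{-1/2}\exp\bigl(\tfrac12\ip{u,Y(1-XY)^{-1}u}\bigr).
\]
\item
If $\dim K<\infty$, then $e^v\mapsto e^{\ip{v,x}-\norm v^2/2}$ defines a unitary map from $\cF(K)$ onto $L^2(K)$ for the standard Gaussian measure. For $\norm X<1$, it sends $g_X$ to the density of the centered Gaussian measure with covariance $1+X$.
\end{enumerate}
\end{prop}

The following is the case of \cite[Theorem 1(i)]{CDP} in which all exponents equal $2$.

\begin{thm}\label{thm_CDP}
Let $(\xi_0,\dots,\xi_n)$ be a finite-dimensional centered Gaussian vector such that each $\xi_i$ is a standard Gaussian vector. If its covariance matrix is at most $2$, then
\[
\mathbb E\prod_{i=0}^nf_i(\xi_i)\leq\prod_{i=0}^n\bigl(\mathbb E f_i(\xi_i)^2\bigr)^{1/2}
\]
for all nonnegative measurable functions $f_i$.
\end{thm}

\end{document}
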